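# A short proof of the upper tail bound for cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raz proved that the number of $l$-cycles in $G(n,p)$ exceeds $1+\eta$ times its mean with probability at most $\exp[-c\min\{n^2p^2\ln(1/p),\,n^lp^l\}]$, where $c=c(l,\eta)>0$. We give a short, self-contained proof for all $l\ge3$, $\eta>0$ and $p\in[0,1]$. Its only tools are Markov's inequality, a union bound, and the inequality $\operatorname{tr}B^j\le(\operatorname{tr}B^2)^{j/2}$ for real symmetric matrices.

## 1. Introduction

Let $G=G(n,p)$ be the binomial random graph, let $\xi_l$ be its number of cycles of length $l$, and put
$$\Phi=\min\{n^2p^2\ln(1/p),\;n^lp^l\},$$
with $\Phi=0$ when $p=0$.

**Theorem 1** (Raz [11]). *For every $l\ge3$ and $\eta>0$ there is $c>0$ such that, for all $n$ and all $p\in[0,1]$,*
$$\mathbb P\big(\xi_l>(1+\eta)\mathbb E\xi_l\big)<e^{-c\Phi}.$$

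### Previous work

Janson, Oleszkiewicz and Ruciński [9] proved the bound with $n^2p^2$ in place of $\Phi$, for $p\ge 1/n$. For triangles, the missing logarithm was supplied independently by Chatterjee [4] and by DeMarco and Kahn [7], the latter for all $p$.

Raz [11] proved Theorem 1 by extending the method of [7]. Her proof passes to an $l$-partite model, bounds dyadic sums of large degrees, and classifies cycles and paths by the degrees of their vertices. It treats several ranges of $p$ separately and uses two different notions of heavy path. It also relies on Shearer's lemma, Janson's inequality and the theorem of [9].

In most ranges of $p$ the sharp constant in the exponent is now known. Augeri [1] and Cook and Dembo [6] treated $n^{-1/2+o(1)}\le p\ll1$. Harel, Mousset and Samotij [8] treated the Poisson range $1\ll np\ll(\ln n)^{1/(l-2)}$ and a large part of the range $(\ln n)^{1/(l-2)}\ll np\ll n$. Basak and Basu [2] completed the latter range.

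The proofs in [2, 8] for that range rest on a structural analysis and enumeration of special subgraphs called cores, which is particularly delicate for even cycles. The stated theorems also leave out the transition $np\asymp(\ln n)^{1/(l-2)}$. More recent work in this direction concerns irregular graphs [5] and random regular graphs [3]. I know of no earlier proof of the whole of Theorem 1 that is simpler than Raz's.

### What is new

The contribution of this note is a new proof of Theorem 1. Call an edge *heavy* if it lies in more than $n^lp^l/\Phi$ of the $l$-cycles of $G$. The proof has three steps.

1. For any fixed small set $S$ of edges, it is very unlikely that the cycle count is too large while all heavy edges lie in $S$.
2. It is very unlikely that there are more than $\varepsilon\Phi/\ln(1/p)$ heavy edges. This follows by counting *pairs* of cycles through an edge.
3. Edge sets of that size are so few that we can take a union bound over all of them.

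Thus we never estimate vertex degrees or study the structure formed by the heavy edges. The Poisson range, the denser range and the transition between them are all covered by one calculation. Like Raz's proof, ours does not give the sharp value of $c$.

No earlier tail estimate is used, but several ideas are borrowed. The distinction between heavy and light edges comes from [4, 7, 11]. Lemma 5 is a conditional form of the classical count of sequences of disjoint copies; see [10, 13]. Bounding an expected number of sequences one term at a time, given the union of the earlier terms, is the method of [9], developed further in [8]. Warnke [13] emphasises the principle that overshooting an expectation by a power of $1/p$ gains a logarithm. The spectral bound on cycle counts is standard; see [12]. To my knowledge, the new points are the bound on the number of heavy edges (Lemmas 4 and 6) and its use in the union bound of step 3.

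The proof applies without change to any dense family of cycles, so we give it in that form.

**Theorem 2.** *For every $l\ge3$ and $\alpha,\eta\in(0,1]$ there is $c>0$ with the following property. Let $0<p<1$, let $\mathcal C$ be a family of at least $\alpha n^l$ cycles of length $l$ in $K_n$, and let $X$ be the number of members of $\mathcal C$ contained in $G$. Then*
$$\mathbb P\big(X>(1+\eta)\mathbb EX\big)\le e^{-c\Phi}.$$

To deduce Theorem 1, note that its event is impossible if $n<l$ or $p\in\{0,1\}$, and that we may assume $\eta\le1$. For $n\ge l$, the family of all $l$-cycles has at least $\binom nl\ge(n/l)^l$ members. So Theorem 2 applies with $\alpha=l^{-l}$, and halving $c$ makes the inequality strict.

Raz's $l$-partite version [11, Theorem 1.3] follows in the same way. Take $\mathcal C$ to be the $(n/l)^l$ cycles that visit $l$ equal parts in order.

### Notation

Fix $l,\alpha,\eta,p,\mathcal C$ as in Theorem 2, and write
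$$d=np,\qquad t=\ln(1/p),\qquad \mu=\mathbb EX\ge\alpha d^l,\qquad \varepsilon=\frac{\alpha\eta^2}{48\,l}.$$
Thus $\Phi=\min\{d^2t,d^l\}$. We identify subgraphs of $K_n$ with their edge sets, so $|F|$ is the number of edges of $F$. For $F,J\subseteq K_n$ define the *weight*
$$w_F(J)=p^{|J\setminus F|}=\mathbb P(J\subseteq G\mid F\subseteq G).$$
For fixed $F$, the weight is multiplicative over edge-disjoint unions.

## 2. Two deterministic estimates

**Lemma 3.** *Let $F\subseteq K_n$ and $j\ge3$. With both sums taken over all $j$-cycles $C$ of $K_n$,*
$$\sum_C w_F(C)\le(d^2+2|F|)^{j/2},\tag{1}$$
$$\sum_C\big(w_F(C)-p^j\big)\le(d^2+2|F|)^{j/2}-d^j.\tag{2}$$

*Proof.* Let $B$ be the symmetric $n\times n$ matrix with $B_{xy}=1$ if $xy\in F$ and $B_{xy}=p$ otherwise, including on the diagonal. Its eigenvalues $\lambda_i$ are real, so
$$\sum_{x_1,\dots,x_j}B_{x_1x_2}B_{x_2x_3}\cdots B_{x_jx_1}=\sum_i\lambda_i^j\le\Big(\sum_i\lambda_i^2\Big)^{j/2}=\Big(\sum_{x,y}B_{xy}^2\Big)^{j/2}\le(d^2+2|F|)^{j/2}.$$
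The terms on the left are positive, and each cycle $C$ has its own term equal to $w_F(C)$. This gives (1). All $n^j$ terms are at least $p^j$, and subtracting $p^j$ from each gives (2). ∎

A *twin pair* is an ordered pair $(P,Q)$ of distinct paths in $K_n$, each with $l-1$ edges, that have the same two endpoints. The paths may share other vertices and edges.

**Lemma 4.** *There is $K=K(l)\ge1$ such that, whenever $d\ge1$ and $|F|\le d^2$,*
$$\sum_{\text{twin pairs }(P,Q)}w_F(P\cup Q)\le Kd^{2l-2}.$$

*Proof.* The symmetric difference $P\triangle Q$ is nonempty and all its degrees are even. It is therefore an edge-disjoint union of cycles, say of lengths $j_1,\dots,j_a$ with $a\ge1$. Writing $b=|P\cap Q|$, we have
$$j_1+\dots+j_a+2b=2l-2.\tag{3}$$
Since $P\cup Q$ is connected, it can be built by first choosing these cycles and then adding the $b$ common edges one at a time, each touching a vertex already present.

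Fix $(j_1,\dots,j_a,b)$, and sum the weights of all graphs that can be built in this way.

- By (1), the choices for the $i$th cycle have total weight at most $(3d^2)^{j_i/2}\le(2d)^{j_i}$.
- Each added edge touches one of at most $2l$ vertices already present. So, whatever the earlier choices were, the choices for this edge have total weight at most $2l\cdot np+|F|\le3ld^2$.

By (3), the sum is at most $(2d)^{j_1+\dots+j_a}(3ld^2)^b\le(3ld)^{2l-2}$.

Finally, the number of tuples $(j_1,\dots,j_a,b)$ satisfying (3) depends only on $l$, and any given graph equals $P\cup Q$ for at most $3^{2l-2}$ twin pairs. ∎

## 3. Two applications of Markov's inequality

Let $D\ge1$ be a real number, to be chosen later. Call an edge *heavy* if it lies in more than $D$ of the $l$-cycles of $G$. Let $H$ be the random set of heavy edges.

**Lemma 5.** *For every fixed $S\subseteq K_n$ with $|S|\le\varepsilon d^2$,*
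$$\mathbb P\big(X>(1+\eta)\mu\ \text{ and }\ H\subseteq S\big)\le\exp(-4\varepsilon d^l/D).$$

*Proof.* The terms of the sum in (2) are nonnegative, so
$$\sum_{C\in\mathcal C}w_S(C)\le\mu+\big((1+2\varepsilon)^{l/2}-1\big)d^l\le\mu+2l\varepsilon d^l\le(1+\eta/4)\mu.$$

Put $k=\lceil\eta\mu/(2lD)\rceil$. Let $Y$ count the sequences $(C_1,\dots,C_k)$ of members of $\mathcal C$, all contained in $G$, for which the sets $C_i\setminus S$ are pairwise disjoint. (A cycle contained in $S$ may be repeated.) A given sequence with this disjointness property lies in $G$ with probability at most $\prod_iw_S(C_i)$. Hence
$$\mathbb EY\le\big((1+\eta/4)\mu\big)^k.$$

Suppose that $X>(1+\eta)\mu$ and $H\subseteq S$, and choose such a sequence in $G$ term by term. At each step, the cycles already chosen have at most $l(k-1)$ edges outside $S$. None of these edges is heavy, so together they rule out at most $l(k-1)D\le\eta\mu/2$ cycles of $G$. Therefore $Y\ge((1+\eta/2)\mu)^k$.

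By Markov's inequality, the probability in question is at most
$$\left(\frac{1+\eta/4}{1+\eta/2}\right)^k\le(1-\eta/6)^k\le\exp\left(-\frac{\eta^2\mu}{12\,lD}\right)\le\exp(-4\varepsilon d^l/D).\qquad∎$$

**Lemma 6.** *If $d\ge1$, then for every real $r$ with $0<r\le d^2$,*
$$\mathbb P(|H|>r)\le\left(\frac{4Kp\,d^{2l-2}}{rD^2}\right)^{\lceil r/(4l)\rceil}.$$

*Proof.* Put $m=\lceil r/(4l)\rceil$. Given a sequence of twin pairs $(P_1,Q_1),\dots,(P_m,Q_m)$, let $h_i$ be the edge of $K_n$ joining the two endpoints of $P_i$, and set
$$F_0=\varnothing,\qquad F_i=F_{i-1}\cup P_i\cup Q_i\cup\{h_i\}.$$
For $i\le m$ we have $|F_{i-1}|\le2l(m-1)\le r/2\le d^2$. Call the sequence *fresh* if $h_i\notin F_{i-1}$ for every $i$. Let $Z$ count the fresh sequences with $F_m\subseteq G$.

Since $l-1\ge2$, the edge $h_i$ does not belong to $P_i\cup Q_i$. So for a fresh sequence,
$$\mathbb P(F_m\subseteq G)=\prod_{i=1}^m p^{|F_i\setminus F_{i-1}|}=\prod_{i=1}^m\big(p\cdot w_{F_{i-1}}(P_i\cup Q_i)\big).$$
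Sum over $(P_m,Q_m)$, then over $(P_{m-1},Q_{m-1})$, and so on, applying Lemma 4 each time. This gives
$$\mathbb EZ\le(Kp\,d^{2l-2})^m.$$

Suppose that $|H|>r$, and choose a fresh sequence in $G$ term by term. At step $i$ there are at least $r/2$ choices of $h_i\in H\setminus F_{i-1}$. If the chosen edge lies in $f$ of the $l$-cycles of $G$, then $f>D$, and so $f\ge2$. Its endpoints are therefore joined by $f(f-1)\ge D^2/2$ twin pairs in $G$. Thus $Z\ge(rD^2/4)^m$, and Markov's inequality gives the lemma. ∎

## 4. Proof of Theorem 2

Let $q=\mathbb P(X>(1+\eta)\mu)$. All constants below depend only on $l,\alpha,\eta$. Markov's inequality gives $q\le1/(1+\eta)$, which proves the theorem when $\Phi$ is at most any given constant. So we may assume that $\Phi$ exceeds a large constant. In particular $d\ge1$, because $d^l\ge\Phi$.

Choose a constant $p_0\in(0,1/e]$ so small that
$$4Kt^2/\varepsilon\le p^{-1/2}\qquad\text{for all }p\le p_0.\tag{4}$$

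If $p>p_0$, take $D=n^{l-2}$. Then no edge is heavy, so Lemma 5 with $S=\varnothing$ gives $q\le\exp(-4\varepsilon d^2p^{l-2})$. This suffices, since $d^2p^{l-2}\ge\Phi\,p_0^{l-2}/\ln(1/p_0)$.

Now let $p\le p_0$. Then $t\ge1$, and so $d^2\le\Phi\le d^2t$. Take
$$D=\frac{d^l}{\Phi}\ge1,\qquad r=\frac{\varepsilon\Phi}{t}\le\varepsilon d^2,$$
and note that $p^r=e^{-\varepsilon\Phi}$.

*There are few heavy edges.* By (4),
$$\frac{4Kp\,d^{2l-2}}{rD^2}=\frac{4Kp\,t\,\Phi}{\varepsilon d^2}\le\frac{4Kp\,t^2}{\varepsilon}\le p^{1/2}.$$
Lemma 6 therefore gives
$$\mathbb P(|H|>r)\le p^{r/(8l)}=e^{-\varepsilon\Phi/(8l)}.$$

*There are few sets of at most $r$ edges.* From $\Phi\ge d^2$ and (4) we get $en^2/r\le et/(\varepsilon p^2)\le p^{-3}$. Put $z=r/n^2\le1$. The number of sets $S\subseteq K_n$ with $|S|\le r$ is at most
$$\sum_{0\le i\le r}\binom{n^2}{i}\le z^{-r}(1+z)^{n^2}\le\left(\frac{en^2}{r}\right)^r\le p^{-3r}=e^{3\varepsilon\Phi}.$$
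This estimate does not require $r$ to be an integer, or to be at least $1$.

*The union bound.* If $|H|\le r$, then $H$ is one of these sets $S$. Lemma 5 applies to each of them, with $d^l/D=\Phi$. Hence
$$q\le\mathbb P(|H|>r)+\sum_{|S|\le r}\mathbb P\big(X>(1+\eta)\mu,\ H\subseteq S\big)\le e^{-\varepsilon\Phi/(8l)}+e^{3\varepsilon\Phi}e^{-4\varepsilon\Phi}.$$
Since $\Phi$ is large, this is at most $e^{-\varepsilon\Phi/(16l)}$. This proves Theorem 2, and with it Theorem 1. ∎
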